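\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fab}{F^{\mathrm{ab}}}
\newcommand{\Fbar}{\overline F}

\title[Abelian dynamical Galois groups and the unit equation]{Abelian dynamical Galois groups over global function fields and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraguti, Ingram and Pagano proved that, over a global function field of characteristic $p$, a rational map of degree less than $p$ with a superattracting fixed point has an abelian dynamical Galois group only when the map and the base point are isotrivial together. We give a short proof, in three steps:
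$$\text{Abelian}\implies\text{Finite ramification}\implies\text{Geometric finiteness}\implies\text{Isotrivial pair}.$$
The first step counts zeros and poles, the second is Artin reciprocity, and the third compares the divisors of $\beta$ and $1-\beta$ for $\beta$ in the backward orbit. The proof does not need the superattracting fixed point, and it applies as soon as the backward orbit contains infinitely many abelian points.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree at least $2$ over a field $F$, and let $\alpha\in\PP^1(F)$. The \emph{backward orbit} of $\alpha$ is the set $f^{-\infty}(\alpha)=\bigcup_{n\ge0}f^{-n}(\alpha)\subseteq\PP^1(\Fbar)$, and $\alpha$ is \emph{exceptional} if this set is finite. When the backward orbit is separable over $F$, it generates a Galois extension, whose group is denoted by $G_\infty(f,\alpha)$. For $m\in\PGL_2(L)$, the pairs $(f,\alpha)$ and $(m\circ f\circ m^{-1},m(\alpha))$ are called \emph{$L$-conjugate}. The problem treated here originates in a conjecture of Andrews and Petsche \cite{AP}, which we quote in the form given to it in \cite{FOZ}.

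\begin{conjecture}\label{conj:AP}
Over a number field $F$, a polynomial $f$ of degree $d\ge2$ and a non-exceptional point $\alpha\in F$ have abelian $G_\infty(f,\alpha)$ exactly when $(f,\alpha)$ is $\Fab$-conjugate to $(x^d,\zeta)$ or to $(\pm T_d,\zeta+\zeta^{-1})$, with $\zeta$ a root of unity and $T_d$ the Chebyshev polynomial.
\end{conjecture}

In characteristic $p$ the obvious abelian examples are the \emph{constant pairs}, that is, the pairs $(g,\beta)$ with $g\in\overline{\F}_p(x)$ and $\beta\in\overline{\F}_p$. Ferraguti, Ingram and Pagano \cite[Theorem 1.2]{FIP} showed that, up to conjugacy, there are no others among maps of degree less than $p$ with a superattracting fixed point. We give a short proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $F$ be a global function field of characteristic $p$, let $f\in F(x)$ have degree $d$ with $2\le d<p$, and let $\alpha\in\PP^1(F)$ be non-exceptional for $f$. The following are equivalent.
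\begin{enumerate}
\item The group $G_\infty(f,\alpha)$ is abelian.
\item Infinitely many points of $f^{-\infty}(\alpha)$ lie in $\PP^1(\Fab)$.
\item The pair $(f,\alpha)$ is $\Fab$-conjugate to a constant pair.
\end{enumerate}
\end{theorem}

The theorem of \cite{FIP} is the equivalence of (1) and (3) under the additional hypothesis of a superattracting fixed point. Its proof there goes through post-critical finiteness. After showing that the ramification is finite, the authors deduce that $f$ is post-critically finite by adapting \cite{Bridy}; this requires the Mordell conjecture over function fields and the non-isotriviality theorems of \cite{CHT}. A version of Thurston rigidity in characteristic $p$ then makes the map isotrivial, and B\"ottcher coordinates take care of the base point.

Our proof uses none of these tools and never looks at critical orbits. It follows the scheme
$$\text{Abelian}\implies\text{Finite ramification}\implies\text{Geometric finiteness}\implies\text{Isotrivial pair},$$
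where geometric finiteness means that the abelian points of the backward orbit all lie in one finite extension of $F\overline{\F}_p$. Beyond basic facts on function fields, it quotes only the Artin reciprocity law and the elementary height inequality \eqref{eq:height}.

The first step is shared with \cite[Theorem 2.1]{FIP}, and its strategy is that of Ferraguti, Ostafe and Zannier \cite[Theorem A]{FOZ}: one goes to the first point $\beta$ of the backward orbit at which a given place ramifies, and bounds the degree of the place by a height. We replace the discriminant used in those papers by a single difference $\sigma\beta-\beta$, which removes the need for normal forms and for a set of excluded places. Congruences of this kind in abelian extensions are familiar from the work of Amoroso and Dvornicich \cite{AD}.

The second step is where we part from \cite{FIP}. Since $d<p$, the extension at hand is tame, and it is a classical consequence of class field theory that a tame, finitely ramified abelian extension of $F$ is finite over its constant part. This is the only step that needs $d<p$.

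For the third step we choose the coordinate so that $f$ maps $\{0,1,\infty\}$ into itself. Then $\beta$ and $1-\beta$ are $S$-units of bounded degree as $\beta$ runs through the backward orbit, so their divisors take finitely many values. These two divisors determine $\beta$ unless it is constant. Hence almost all $\beta$ are constant, and this makes $f$ and $\alpha$ constant at the same time. The use of unit equations in dynamics goes back to Narkiewicz \cite{Nark}, and was carried over to global function fields by Canci and Paladino \cite{CP}. The closest precedent for our step is Troncoso's bound for preperiodic points over number fields \cite{Tron}, where integrality with respect to three periodic points produces a unit equation. For integrality in backward orbits see also \cite{Sook}. The isotriviality of the map, at this stage, could instead be deduced from Baker's finiteness theorem \cite{Baker} (due to Benedetto \cite{Ben} for polynomials), whose proof rests on Berkovich potential theory. We do not use that theorem.

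Conjecture \ref{conj:AP} itself has now been proved by Ferraguti and Pagano \cite{FP} and by Ji, Song and Xie \cite{JSX}, using equidistribution. Condition (2) of Theorem \ref{thm:main} is modelled on the statements of \cite{FOZ,FP}.

\subsection{Layout of the paper}
The three steps occupy Sections \ref{sec:ram}, \ref{sec:cft} and \ref{sec:units}, and they are assembled in Section \ref{sec:proof}. Section \ref{sec:wild} records what the argument gives when $d\ge p$.

\subsection{Notation}
From now on $F$ is a global function field of characteristic $p$ with full constant field $\F_q$. We put
$$k=\overline{\F}_p\subseteq\Fbar,\qquad K=Fk\subseteq\Fab.$$
Adjoining the point $\infty$ to a field leaves the field unchanged. A place $v$ of $F$ has degree $\deg v$ over $\F_q$; it is unramified in $K$ and has $\deg v$ places of $K$ above it. We write $I_v\subseteq\Gal(\Fab/K)$ for its inertia group in $\Fab/F$. As this extension is abelian, $I_v$ is the inertia group of \emph{every} place above $v$.

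A finite extension $L$ of $K$ is the function field of a curve over $k$. For $z\in L$ let $\deg_Lz$ be the number of poles of $z$, counted with multiplicity; if $z\ne0$, this is also the number of its zeros. The height $h(z)=\deg_Lz/[L:K]$ is independent of $L$, and we set $h(\infty)=0$. For $f\in\Fbar(x)$ of degree $d\ge2$ there is a constant $C\ge0$ such that
\begin{equation}\label{eq:height}
h(f(z))\ge d\,h(z)-C\qquad\text{for all }z\in\PP^1(\Fbar);
\end{equation}
see \cite[Chapter 4, \S1]{Lang}. Thus $h(z)\le(h(f(z))+C)/2$, and induction gives, for any $\alpha\in\PP^1(\Fbar)$,
\begin{equation}\label{eq:bounded}
h(\beta)\le H(f,\alpha):=\max\{h(\alpha),C\}\qquad\text{for all }\beta\in f^{-\infty}(\alpha).
\end{equation}

Finally, if $f$ and $\alpha$ are defined over $F$ and $f^n(\beta)=\alpha$, then each step of the tower
\begin{equation}\label{eq:tower}
F=F(f^n(\beta))\subseteq\dots\subseteq F(f(\beta))\subseteq F(\beta)
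\end{equation}
has degree at most $d$. For $d<p$ it follows that $[F(\beta):F]$ is prime to $p$. In particular $\beta$ is then separable over $F$, so that $G_\infty(f,\alpha)$ is defined.

\section{Abelian implies finitely ramified}\label{sec:ram}

In this section and the next, $f\in F(x)$ has degree $d\ge2$, the point $\alpha$ lies in $\PP^1(F)$, and
$$B=f^{-\infty}(\alpha)\cap\PP^1(\Fab).$$

\begin{theorem}\label{thm:ram}
Every place $v$ of $F$ that ramifies in $K(B)$ satisfies $\deg v\le 3d\,H(f,\alpha)$. In particular, there are only finitely many such places.
\end{theorem}

\begin{proof}
The group $I_v$ moves some point of $B$, and it fixes $\alpha$. Following the forward orbit of that point down to $\alpha$, we find $\beta\in B$ such that $I_v$ moves $\beta$ but fixes $f(\beta)$. Put $L=K(\beta)$, an abelian extension of $F$, and let $N$ be the number of places of $L$ above $v$. We estimate $N$ in two ways.

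The ramification index $e$ of $v$ in $L$ is the order of the image of $I_v$ in $\Gal(L/K)$, that is, the size of the $I_v$-orbit of $\beta$. This orbit lies in a fibre of $f$, so $e\le d$. Each of the $\deg v$ places of $K$ above $v$ has residue field $k$, and therefore has $[L:K]/e$ places of $L$ above it. Hence
$$N\ge\frac{[L:K]\deg v}{d}.$$

Now pick $\sigma\in I_v$ with $\sigma\beta\ne\beta$. It belongs to the inertia group of each of the $N$ places, so each of them is a pole of $\beta$ or a zero of $\sigma\beta-\beta$. Since $\deg_L\sigma\beta=\deg_L\beta$, we obtain from \eqref{eq:bounded} that
$$N\le\deg_L\beta+\deg_L(\sigma\beta-\beta)\le3\deg_L\beta\le3\,[L:K]\,H(f,\alpha).$$
Comparing the two estimates proves the bound, and $F$ has finitely many places of bounded degree.
\end{proof}

\section{Finitely ramified implies geometrically finite}\label{sec:cft}

Let $C_F^0$ be the group of id\`ele classes of $F$ of degree zero. For a place $v$, let $\OO_v$ be the completed local ring and $\mathfrak m_v$ its maximal ideal. The quotient of $C_F^0$ by the image of $\prod_v\OO_v^\times$ is the finite group $\Pic^0(F)$ of divisor classes of degree zero. We need the following part of the reciprocity law; see \cite[Chapters VII and VIII]{AT}.

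\begin{theorem}[Artin reciprocity]\label{thm:artin}
There is a continuous surjective homomorphism $C_F^0\to\Gal(\Fab/K)$ that maps $\OO_v^\times$ onto $I_v$ for every place $v$ of $F$.
\end{theorem}

\begin{theorem}\label{thm:finite}
If $d<p$, then $K(B)/K$ is a finite extension.
\end{theorem}

\begin{proof}
Put $G=\Gal(K(B)/K)$. For $\beta\in B$ the extension $F(\beta)/F$ is Galois, of degree prime to $p$ by \eqref{eq:tower}. So $G$ embeds in a product of finite groups of order prime to $p$, and every continuous homomorphism from a pro-$p$ group to $G$ is trivial.

Let $S$ be the set of places of $F$ that ramify in $K(B)$, which is finite by Theorem \ref{thm:ram}. Theorem \ref{thm:artin} gives a continuous surjection $C_F^0\to G$. It kills $\OO_v^\times$ for $v\notin S$, and it kills the pro-$p$ group $1+\mathfrak m_v$ for $v\in S$. By continuity it kills
$$U=\prod_{v\in S}(1+\mathfrak m_v)\times\prod_{v\notin S}\OO_v^\times,$$
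which has index $\prod_{v\in S}(q^{\deg v}-1)$ in $\prod_v\OO_v^\times$. Therefore
\[
|G|\le|\Pic^0(F)|\prod_{v\in S}\bigl(q^{\deg v}-1\bigr).\qedhere
\]
\end{proof}

\section{Geometrically finite implies isotrivial}\label{sec:units}

The goal of this section is the following statement, in which there is no condition relating $d$ and $p$.

\begin{theorem}\label{thm:units}
Let $L/K$ be a finite extension, let $f\in L(x)$ have degree $d\ge2$, and let $\alpha\in\PP^1(L)$. If $f^{-\infty}(\alpha)\cap\PP^1(L)$ is infinite, then $(f,\alpha)$ is $\Fbar$-conjugate to a constant pair.
\end{theorem}

The coordinate in which the pair becomes constant is supplied by a simple lemma.

\begin{lemma}\label{lem:three}
For every $f\in\Fbar(x)$ of degree $d\ge2$ there is a set $A\subseteq\PP^1(\Fbar)$ with exactly three elements such that $f(A)\subseteq A$.
\end{lemma}

\begin{proof}
Suppose that some fixed point $a$ has a preimage $b\ne a$, and let $c$ be a preimage of $b$. Since $f(a)=f(b)=a\ne b$, the point $c$ differs from $a$ and $b$, and we take $A=\{a,b,c\}$.

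Otherwise every fixed point is totally ramified. It then has multiplier $0$, and so is a simple solution of $f(x)=x$. This equation has $d+1\ge3$ solutions in $\PP^1(\Fbar)$ counted with multiplicity, so we can take $A$ to consist of three fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
After enlarging $L$ and conjugating the pair, we may assume that the set $A$ of Lemma \ref{lem:three} is $\{0,1,\infty\}$. Let $X$ be the infinite set $f^{-\infty}(\alpha)\cap\PP^1(L)$.

\smallskip
\emph{There is a finite set $S$ of places of $L$ such that $\beta$ and $1-\beta$ are $S$-units for all $\beta\in X\setminus A$.}
Consider the finite set
$$E=\{\gamma\in X\setminus A:\ \gamma=\alpha\text{ or }f(\gamma)\in A\}.$$
Every $\beta\in X\setminus A$ has an iterate $f^j(\beta)$ in $E$, with $j\ge0$: take the last term outside $A$ in the sequence $\beta,f(\beta),\dots,f^n(\beta)=\alpha$.

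Write $f$ as a pair of coprime binary forms over $L$. Let $S$ consist of the poles of their coefficients, the zeros of their resultant, and the zeros and poles of $\gamma$ and $1-\gamma$ for $\gamma\in E$. Let $w\notin S$. The two forms stay coprime modulo $w$, so $f$ preserves congruence modulo $w$ on $\PP^1(L)$. If $\beta$ were congruent to some $a\in A$ modulo $w$, then $f^j(\beta)\in E$ would be congruent to $f^j(a)\in A$, which the choice of $S$ forbids. So $\beta$ does not reduce to $0$, $1$ or $\infty$ at $w$, as claimed.

\smallskip
\emph{All but finitely many points of $X$ lie in $k$.}
For $\beta\in X\setminus A$, the divisors $\dv(\beta)$ and $\dv(1-\beta)$ are supported on $S$. By \eqref{eq:bounded}, their coefficients are at most $[L:K]\,H(f,\alpha)$ in absolute value. So the pair $(\dv(\beta),\dv(1-\beta))$ takes finitely many values. Suppose that $\beta\ne\beta'$ give the same pair. Then
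$$\beta'=\lambda\beta,\qquad 1-\beta'=\mu(1-\beta)$$
with $\lambda,\mu\in k^\times$ and $\lambda\ne1$. Adding the equations gives $(\lambda-\mu)\beta=1-\mu$. If $\lambda=\mu$ this forces $\lambda=\mu=1$, which is excluded; hence $\beta\in k$. Thus distinct non-constant elements of $X\setminus A$ give distinct pairs, and there are only finitely many of them.

\smallskip
\emph{Both $f$ and $\alpha$ are defined over $k$.}
The map $f$ has finite fibres and sends $X\setminus\{\alpha\}$ into $X$. So there are infinitely many $\beta\in X$ with $\beta\in k$ and $f(\beta)\in k$. Write
$$f=\frac{\sum_i e_iP_i}{\sum_i e_iQ_i},$$
where the finitely many $e_i\in L$ are linearly independent over $k$, and $P_i,Q_i\in k[x]$. For each of these $\beta$, linear independence gives $P_i(\beta)=f(\beta)Q_i(\beta)$ for all $i$. Hence $P_i=fQ_i$ identically, and choosing $i$ with $Q_i\ne0$ shows that $f\in k(x)$. The point $\alpha$ is an iterate of any such $\beta$, so $\alpha\in\PP^1(k)$. If $\alpha=\infty$, we conjugate once more by $1/x$.
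\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $B=f^{-\infty}(\alpha)\cap\PP^1(\Fab)$ as before. Condition (1) says that $B$ is the whole backward orbit. It implies (2) because $\alpha$ is not exceptional.

Assume (2). By Theorem \ref{thm:finite}, the field $L=K(B)$ is finite over $K$. By Theorem \ref{thm:units}, some $m\in\PGL_2(\Fbar)$ conjugates $(f,\alpha)$ to a constant pair. The backward orbit of a constant pair lies in $\PP^1(k)$, so
\begin{equation}\label{eq:orbit}
m\bigl(f^{-\infty}(\alpha)\bigr)\subseteq\PP^1(k)\subseteq\PP^1(\Fab).
\end{equation}
We conclude as in \cite[Section 6]{FIP}. Three distinct points of $B$ and their images under $m$ are all defined over $\Fab$. They determine $m$, so $m\in\PGL_2(\Fab)$. This is (3).

Finally, if $m\in\PGL_2(\Fab)$ conjugates $(f,\alpha)$ to a constant pair, then \eqref{eq:orbit} holds, and applying $m^{-1}$ gives $f^{-\infty}(\alpha)\subseteq\PP^1(\Fab)$. So (3) implies (1). \qed

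\section{Degree at least \texorpdfstring{$p$}{p} and wild ramification}\label{sec:wild}

Theorem \ref{thm:main} fails for $d\ge p$, because of the examples coming from Drinfeld modules in \cite[Section 7]{FIP}, such as $(x^q+Tx,0)$ over $\F_q(T)$. The proof above shows that every counterexample must be infinitely wildly ramified.

\begin{proposition}
Let $f\in F(x)$ have any degree $d\ge2$, let $\alpha\in\PP^1(F)$, and suppose that $B=f^{-\infty}(\alpha)\cap\PP^1(\Fab)$ is infinite. Then either $(f,\alpha)$ is $\Fab$-conjugate to a constant pair, or some place of $F$ has an infinite wild inertia group in $K(B)/F$.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:finite}; the set $S$ is still finite by Theorem \ref{thm:ram}. The image of $1+\mathfrak m_v$ in $G$ is the Sylow pro-$p$ subgroup of the inertia group at $v$, which is the wild inertia group. If this is finite for every $v\in S$, then $U$ has finite image in $G$, and so $G$ is finite. The proof that (2) implies (3) in Section \ref{sec:proof} now applies unchanged.
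\end{proof}

\end{document}
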